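\documentclass[aps,pra,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Exact photon statistics from atomic statistics in the micromaser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the photon statistics of a micromaser exactly in terms of the
statistics of the atoms which leave it. The temperature and the detector
efficiencies are arbitrary, the pump is any renewal process of finite
variance, and the formulae do not contain the atom-field coupling. We first
find the difference between the atomic $Q$-parameters for a fixed long time
and for a fixed large number of atoms. It is given by the pump noise, the
mean atomic populations and their response to the pump rate. We then give
the $k$th moment of the photon number in closed form, in terms of
analytically continued correlations of at most $k$ ground-state atoms. This
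requires a spectral condition, which we prove for generic parameters. For
Poissonian pumping no such condition is needed to obtain the field parameter
$Q_f$. At zero temperature it is an elementary function of the asymptotic
atomic data. At any positive temperature we prove that no
coupling-independent function of these data gives $Q_f$, although they bound
it on both sides. The pair correlation of the excited atoms always
determines $Q_f$, through explicit approximants whose error bound is uniform
in the pump rate and the coupling.
\end{abstract}

\maketitle

\section{Introduction}

The micromaser \cite{MWM,FJM} consists of one damped cavity mode and a beam
of excited two-level atoms which cross it singly. Its field is observed only
through the states of these atoms. One therefore wants relations which give
the photon statistics in terms of the atomic counts. Such relations are most
useful when they do not contain the emission probabilities, since velocity
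spread and stray fields make these uncertain.

Rempe and Walther \cite{RW} proposed an approximate relation between the
Mandel parameter of the atoms and the Mandel parameter $Q_f$ of the field.
The exact counting theory \cite{BESW,JS} showed that its range of validity
is limited. An exact connection was found by Herzog \cite{H94} and by
Cresser and Pickles \cite{CP}: for Poissonian pumping \emph{at zero
temperature}, the normalized correlation function of the ground-state atoms
equals that of the field intensity. This is a consequence of time reversal
\cite{C18}. Renewal pumping has also been treated \cite{H95,CP}, but we know
of no exact coupling-independent inversion for it, or for positive
temperature. The photon distribution can be reconstructed from probe atoms
with a range of interaction times \cite{OCLP}, provided that their emission
probabilities are known.

Puri, Arun Kumar and Bullough \cite{PKB} observed that atoms can be counted
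in groups of fixed number $N$ or in windows of fixed duration $t$. For
binomial pumping they obtained operator expressions for the asymptotic
parameters $Q_e,Q_g$ (fixed $N$) and $\tilde Q_e,\tilde Q_g$ (fixed $t$).
They showed, by an example and numerically, that the two pairs differ. They
suggested that this carries information about the field, but found no simple
relation to $Q_f$. Later work related ensembles of fixed time and of fixed
total jump number through their large deviation functions \cite{BTG,KGLG},
and proved a large deviation principle for the Poisson-pumped micromaser
\cite{GHCG}. These results lead from the model to the counts. Our concern is
the opposite direction.

In this paper we evaluate the difference between the two limits of
Ref.~\cite{PKB} for every renewal pump, Eq.~(\ref{gap}). Our main result,
Eq.~(\ref{main}), then recovers the whole photon distribution from the
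atomic correlations, for generic parameters, without assuming either zero
temperature or Poissonian pumping. Its second moment, Eq.~(\ref{Qfgen}),
gives $Q_f$ from the way in which the fixed-$N$ parameter depends on $N$.
For Poissonian pumping we also settle what the asymptotic parameters alone
can tell: they fix $Q_f$ independently of the coupling if and only if the
temperature is zero.

Section~\ref{s2} sets up the stroboscopic map, and Section~\ref{s3} compares
the two limits. Section~\ref{s4} derives the inversion formula, and
Section~\ref{s5} treats Poissonian pumping. Section~\ref{s6} checks the
results on a solvable example and discusses their scope. The Appendix
contains the estimates needed on the untruncated Fock space.

\section{Stroboscopic map for a general pump}
\label{s2}

In this section we fix the model. As in Ref.~\cite{PKB}, there is at most
one atom in the cavity, and damping during its transit is neglected. The
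cavity damping time is the unit of time, so the mean pump rate $R$ equals
$N_{ex}$. The thermal photon number is $\nu\ge0$.

The interval following atom $i$ is $\tau_i>0$. These intervals are
independent and identically distributed, with mean $1/R$ and finite variance
$c^2/R^2$. In binomial pumping each time slot of length $T$ supplies an
excited atom with probability $p$, and $c^2=1-p$. Regular pumping has $c=0$
and Poissonian pumping has $c=1$.

An atom which finds $n$ photons adds one and leaves in $|g\rangle$ with
probability $\beta_{n+1}$. Otherwise it leaves in $|e\rangle$ and $n$ is
unchanged. The Jaynes-Cummings interaction gives
\begin{equation}
\beta_n=\sin^2(\phi\sqrt n),\qquad \phi=gt_{int}.
\label{JC}
\end{equation}
We allow \emph{any} $\beta_n\in[0,1]$, which includes detuning and
independent random transit times.

The photon number populations obey closed equations, and they alone
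determine the counts. We may therefore let all operators act on functions
$f(n)$. With $\nabla f(n)=f(n+1)-f(n)$, define
\begin{gather}
F_gf(n)=\beta_{n+1}f(n+1),\qquad F_0f(n)=f(n)+\beta_{n+1}\nabla f(n),
\nonumber\\
Lf(n)=\nu(n+1)\nabla f(n)-(1+\nu)\,n\,\nabla f(n-1),\nonumber\\
\Lambda=\E\,e^{L\tau},\qquad S=F_0\Lambda,\qquad G=F_g\Lambda .
\end{gather}
The photon numbers $n_i$ found by successive atoms form a Markov chain with
transition operator $S$. Its steady state $\pi_n$ is the diagonal of the
state $\rho_{ss}$ of Ref.~\cite{PKB}. We write $\av f=\sum_n\pi_nf(n)$ and
$\delta f=f-\av f$, and put
\begin{equation}
m=\av n,\quad V=\av{\delta n^2},\quad Q_f=V/m-1,\quad
P_g=\av{\beta_{n+1}}=1-P_e .
\end{equation}
We assume that $0<P_g<1$.

The damping is diagonalized by the Meixner polynomials $M_k$ \cite{KM,BE},
defined by
\begin{equation}
\Phi_x(n)=\frac{[1+(1+\nu)x]^n}{(1+\nu x)^{n+1}}=\sum_{k\ge0}x^kM_k(n).
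\label{Phi}
\end{equation}
The leading term of $M_k$ is $n^k/k!$. In particular $M_0=1$, $M_1=n-\nu$
and $M_2=\frac12n(n-1)-2\nu n+\nu^2$. Substitution gives
$L\Phi_x=-x\partial_x\Phi_x$, so that
\begin{equation}
e^{Lt}\Phi_x=\Phi_{xe^{-t}},\qquad LM_k=-kM_k,\qquad
\Lambda M_k=d_kM_k,\qquad d_k=\E\,e^{-k\tau}.
\label{dk}
\end{equation}
The numbers $1>d_1>d_2>\dots>0$ depend only on the pump. For Poissonian
pumping $d_k=R/(R+k)$.

Let $B_w$ be the space of functions with finite norm $\sup_n|f(n)|w^{-n}$,
where $1<w^2<1+1/\nu$ (any $w>1$ if $\nu=0$). The Appendix shows that
$\Lambda$ and $S$ are compact on $B_w$, that $\pi$ is unique, and that
$S^Nf\to\av f$ exponentially fast.

A detector of efficiency $\eta>0$ multiplies an $l$-fold coincidence
probability by $\eta^l$, and a Mandel parameter by $\eta$ \cite{BESW,PKB}.
All formulae below refer to data from which these factors have been removed.

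\section{Difference between the two asymptotic limits}
\label{s3}

In this section we evaluate $\tilde Q_a-Q_a$ for $a=e,g$. Both are limits of
$\mathrm{Var}\,N_a/\E N_a-1$, where $N_a$ is the number of atoms which leave
in $|a\rangle$.

Let $\xi_i=1$ if atom $i$ leaves in $|a\rangle$, and $\xi_i=0$ otherwise.
Put $f_a(n)=\E[\xi_i|n_i=n]$ and $u=\sum_{N\ge0}S^N\delta f_a$, so that
$(1-S)u=f_a-P_a$. The variables
\begin{equation}
Y_i=\xi_i-P_a+u(n_{i+1})-u(n_i),\qquad Z_i=Y_i-P_a(R\tau_i-1)
\end{equation}
have zero mean given the history up to the entry of atom $i$. For a fixed
number of atoms,
\[
N_a-NP_a=\sum_{i\le N}Y_i+u(n_1)-u(n_{N+1}).
\]
The $Y_i$ are uncorrelated, and hence $P_a(1+Q_a)=\E Y^2$ in the steady
state.

For a fixed time, let $t_i$ be the entry times and let $K$ be the number of
them in $[0,t]$. Then
\begin{equation}
N_a-RtP_a=\sum_{i\le K}Z_i+u(n_1)-u(n_{K+1})+RP_a(t_{K+1}-t-t_1).
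\label{stop}
\end{equation}
The Appendix shows that the sum has mean square $Rt\,\E Z^2+o(t)$ and that
the other terms have mean square $o(t)$. Hence $P_a(1+\tilde Q_a)=\E Z^2$.
Now $\tau_i$ is independent of $n_i$ and $\xi_i$, so expanding $Z^2$ gives
\begin{equation}
\tilde Q_a-Q_a=c^2P_a-2R\av{F_0\Lambda'u},\qquad
\Lambda'=\E[(\tau-1/R)e^{L\tau}].
\label{gap0}
\end{equation}

The last term is a static response, by the familiar likelihood-ratio
argument \cite{Glynn}. Reweight the distribution of $\tau$ by
$e^{\theta\tau}/\E e^{\theta\tau}$, with $\theta\le0$. For Poissonian pumping
this changes $R$, and for binomial pumping it changes $p$ at fixed $T$. At
$\theta=0$ we have $d\Lambda/d\theta=\Lambda'$ and $dR/d\theta=-c^2$.
Stationarity of the reweighted state gives
\[
P_a(\theta)-P_a=\av{(1-S)u}_\theta=\av{(S_\theta-S)u}_\theta .
\]
That state is continuous in $\theta$ (Appendix), so
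$dP_a/d\theta=\av{F_0\Lambda'u}$. Equation (\ref{gap0}) becomes
\begin{equation}
\boxed{\ \tilde Q_a-Q_a=c^2\Big(P_a+2R\,\frac{dP_a}{dR}\Big)\ }
\label{gap}
\end{equation}
where the derivative is taken along this family of pumps. The right side is
zero when $c=0$.

Since $P_e+P_g=1$, and since $N_e$ and $N_g$ have equal variances at fixed
$N$, we also have
\begin{equation}
(\tilde Q_e-Q_e)+(\tilde Q_g-Q_g)=c^2,\qquad P_e(1+Q_e)=P_g(1+Q_g).
\label{sum}
\end{equation}
\emph{Thus, at every temperature and for every coupling, the two limits
agree for both atomic states if and only if the pumping is regular.}

\section{Photon distribution from the atomic correlations}
\label{s4}

In this section we pass from the atoms to the field. Consider $l$ atoms
whose positions in the beam differ successively by
$i_1,\dots,i_{l-1}\ge1$. The probability that all of them leave in
$|g\rangle$ is $\av{GS^{i_1-1}G\cdots S^{i_{l-1}-1}G1}$. Multiplying by
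$z_1^{i_1}\cdots z_{l-1}^{i_{l-1}}$ and summing, for $|z_j|<1$, gives
\begin{equation}
W_l(z_1,\dots,z_{l-1})=
\av{G(z_1^{-1}-S)^{-1}G\cdots(z_{l-1}^{-1}-S)^{-1}G1},\qquad W_1=P_g .
\label{W}
\end{equation}
Because $S$ is compact, $W_l$ extends meromorphically to all complex $z_j$.
It can be singular only where some $1/z_j$ is an eigenvalue of $S$. The
extension is unique, and so it is fixed by the observable coincidence
probabilities. We now show that the photon moments are found at the points
$z=1/d_j$.

Let $D_k(n)=M_k(n)-M_k(n-1)$ and $h_k=F_gD_k$. Then $F_0M_k=M_k+h_k$, and
(\ref{dk}) gives $SM_k=d_k(M_k+h_k)$. Therefore
\begin{equation}
(d_k-S)M_k=-d_kh_k,\qquad \av{M_k}=\frac{d_k}{1-d_k}\av{h_k}.
\label{bal}
\end{equation}
Balance equations like the second are classical in queueing theory
\cite{Takacs}. Here $\av{h_k}$ contains the unknown $\beta_n$, and we use
the first equation to remove them.

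By (\ref{Phi}), $[1+(1+\nu)x]\,[\Phi_x(n)-\Phi_x(n-1)]=x\Phi_x(n)$.
Comparing powers of $x$ gives
\[
D_1=1,\qquad D_{k+1}=M_k-(1+\nu)D_k .
\]
Suppose that $d_k$ is not an eigenvalue of $S$. Then (\ref{bal}) gives
\[
F_gM_k=GM_k/d_k=-G(d_k-S)^{-1}h_k .
\]
Applying $F_g$ to the recursion for $D_k$ now yields
\begin{equation}
h_1=G1,\qquad h_{k+1}=-\big[1+\nu+G(d_k-S)^{-1}\big]h_k .
\label{rec}
\end{equation}
When we iterate (\ref{rec}) and multiply out the brackets, every term of
$\av{h_k}$ has the form (\ref{W}).

\emph{Hence, if none of $d_1,\dots,d_{k-1}$ is an eigenvalue of $S$ on
$B_w$,}
\begin{equation}
\boxed{\ \av{M_k}=\frac{(-1)^{k-1}d_k}{1-d_k}\sum_{l=0}^{k-1}(1+\nu)^{k-1-l}
\sum_{k>j_1>\dots>j_l\ge1}
W_{l+1}\big(d_{j_1}^{-1},\dots,d_{j_l}^{-1}\big)\ }
\label{main}
\end{equation}
For $l=0$ the inner sum is $P_g$. The right side contains only atomic
coincidence probabilities, the pump statistics and $\nu$. If the condition
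holds for all $k$, then (\ref{main}) gives
$\av{\Phi_x}=\sum_kx^k\av{M_k}$ for small $x$. This fixes the analytic
function $\av{z^n}$ near $z=1$, and with it every $\pi_n$.

The case $k=1$ is the energy balance $m=\nu+d_1P_g/(1-d_1)$. The case $k=2$
can be written in terms of the Mandel parameter $Q_g(N)$ for groups of $N$
atoms, which is the quantity in Eq.~(3.21) of Ref.~\cite{PKB}. We have
$\E N_g(N_g-1)=2\sum_{i=1}^{N-1}(N-i)\av{GS^{i-1}G1}$, and therefore
\begin{equation}
{\cal Q}(z)\equiv(1-z)^2\sum_{N\ge1}Nz^{N-1}Q_g(N)
=\frac{2W_2(z)}{P_g}-P_g\frac{1+z}{1-z}.
\end{equation}
Since $2\av{M_2}=mQ_f+m^2-4\nu m+2\nu^2$, Eq.~(\ref{main}) gives
\begin{equation}
mQ_f=4\nu m-2\nu^2-m^2+\frac{d_2P_g}{1-d_2}
\Big[P_g\frac{1+d_1}{1-d_1}-2(1+\nu)-{\cal Q}(1/d_1)\Big].
\label{Qfgen}
\end{equation}
\emph{The same function ${\cal Q}$ thus gives the asymptotic atomic
parameter $Q_g$ at $z=1$ and the field parameter $Q_f$ at $z=1/d_1$.}

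These formulae refer to the positions of the atoms in the beam. For the
standard pumps there are versions which need only the times of the
ground-state clicks. For binomial pumping, regard each time slot as an atom,
that is, put $\tau=T$ and replace $\beta_n$ by $p\beta_n$. The steady state
is unchanged (Eq.~(2.40) of Ref.~\cite{PKB}), and $Q_g(N)$ becomes the
fixed-time parameter for $t=NT$.

For Poissonian pumping $n(t)$ is a Markov process with the same steady state
and with generator $-H$, where
\begin{equation}
H=-L-R(F_0-1).
\label{H}
\end{equation}
The Laplace transform of the $l$-fold coincidence rate, with respect to the
successive delays, is
\[
\tilde W_l(s_1,\dots,s_{l-1})
=R^l\av{F_g(s_1+H)^{-1}F_g\cdots(s_{l-1}+H)^{-1}F_g1}.
\]
The operator $(1-L)^{-1}$ is the $\Lambda$ of a Poisson pump of unit rate,
and $H+L$ is bounded. The resolvent of $H$ is therefore compact, and
$\tilde W_l$ is meromorphic. In place of (\ref{bal}) we have
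$(H-k)M_k=-Rh_k$ and $\av{M_k}=R\av{h_k}/k$. If none of $1,\dots,k-1$ is an
eigenvalue of $H$, the same iteration gives (\ref{main}) with $d_k/(1-d_k)$
replaced by $1/k$ and $W_{l+1}$ replaced by
$\tilde W_{l+1}(-j_1,\dots,-j_l)$.

The spectral condition cannot be omitted. If $\beta_n\equiv\beta$, every
$d_k$ is an eigenvalue of $S$ and $W_2(z)=\beta^2z/(1-z)$. Equation
(\ref{main}) then misses a term $\beta(1-\beta)$ in $\av{h_2}$. Such cases
are exceptional, however. The Appendix proves the following for the
Jaynes-Cummings law (\ref{JC}) at any temperature.
\begin{itemize}
\item[(a)] For every binomial or regular pump, the condition holds at all
orders except for countably many $\phi$.
\item[(b)] For all but countably many $\phi$, it holds at all orders for
Poissonian pumping except at countably many $R$.
\end{itemize}
Both statements cover the click-time versions. The Appendix also extends (b)
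to general $\beta_n$ and general renewal sources.

\section{Poissonian pumping}
\label{s5}

In this section the pumping is Poissonian and no spectral condition is
imposed. Put $r_n=R\beta_{n+1}$ and $b_n=r_n+\nu(n+1)$. The steady state
obeys $\pi_nb_n=(1+\nu)(n+1)\pi_{n+1}$ \cite{FJM}. Hence $H$ is self-adjoint
and non-negative on $\ell^2(\pi)$, and summation by parts gives
\begin{equation}
\av{f\,Hh}=\av{b\,\nabla f\,\nabla h}.
\label{dir}
\end{equation}
All functions used below lie in every $B_w$, and so belong to the domain of
$H$. From $Hn=n-\nu-r$ we obtain
\begin{equation}
J\equiv RP_g=m-\nu,\qquad \delta r=(1-H)\,\delta n,\qquad
\av{\delta n\,H\,\delta n}=\av b=(1+\nu)m .
\label{key}
\end{equation}

An atom which leaves in $|e\rangle$ does not change $n$. Given the path
$n(t)$, such atoms form a Poisson process of rate $R-r_{n(t)}$. Their
normalized pair correlation $g_e(t)$ therefore satisfies
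\begin{equation}
A(t)\equiv R^2P_e^2\,[g_e(t)-1]=\av{\delta r\,e^{-Ht}\delta r},\qquad
I\equiv\tfrac12RP_e\tilde Q_e=\int_0^\infty A(t)\,dt .
\label{A}
\end{equation}
Also, by (\ref{gap}), the response of the mean photon number is measurable at
a single operating point:
\begin{equation}
\chi\equiv R\frac{dm}{dR}=\tfrac12R\,(P_g+\tilde Q_g-Q_g).
\label{chi}
\end{equation}

Consider first $\nu=0$. Up to normalization $\pi_n$ depends on $R$ only
through a factor $R^n$, so that $\chi=V$. Since $m=RP_g$, Eqs.~(\ref{chi})
and (\ref{sum}) give
\begin{equation}
\boxed{\ Q_f=\frac{\tilde Q_g-Q_g}{2P_g}-\frac12
=\frac12\Big(\tilde Q_g-\frac{P_e}{P_g}\tilde Q_e\Big)\qquad(\nu=0)\ }
\label{zero}
\end{equation}
\emph{At zero temperature the difference between the two limits is therefore
an exact measure of $Q_f$.}

Next let $\nu$ be arbitrary. Take $u$ from Section~\ref{s3} with $a=g$, and
put $y=\Lambda u$. Since $\Lambda=R(R-L)^{-1}$, we have $Hy=\delta r$.
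Detailed balance gives
\begin{equation}
\gamma(n)\equiv R\,\frac{\partial\ln\pi_n}{\partial R}
=\sum_{i<n}\frac{r_i}{b_i}+\text{const}
\label{gam}
\end{equation}
on the support of $\pi$. Moreover
$\chi=R\,d\av r/dR=J+\av{\gamma\,\delta r}$. Three applications of
(\ref{dir}) now give
\[
I=\av{y\,Hy}=\av{b\,(\nabla y)^2},\qquad
\chi-J=\av{\gamma\,Hy}=\av{r\,\nabla y},\qquad
V-(1+\nu)m=\av{n\,Hy}=\av{b\,\nabla y}.
\]
Subtracting the second equation from the third,
\[
V-\chi-\nu(m+1)=\nu\av{(n+1)\nabla y}.
\]
By the Cauchy-Schwarz inequality the square of the right side is at most
$\nu(m+1)[I-\av{r(\nabla y)^2}]$. The same inequality gives
$\av{r(\nabla y)^2}\ge(\chi-J)^2/J$. Hence
\begin{equation}
\big[m(1+Q_f)-\chi-\nu(m+1)\big]^2\le\nu(m+1)\Big[I-\frac{(\chi-J)^2}{J}\Big].
\label{bound}
\end{equation}
\emph{The asymptotic atomic data thus confine $Q_f$ to an explicit interval,
which reduces to (\ref{zero}) at $\nu=0$.}

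For $\nu>0$ this interval cannot be replaced by an identity. Fix $R$, start
from $\beta_n\equiv\frac12$, and vary only $r_0,r_1,r_2$. Detailed balance
and (\ref{dir}) give
\[
\frac{\partial\av f}{\partial r_k}=\frac{\av{1_{n>k}\,\delta f}}{b_k}
=\pi_k\,\nabla(H^{-1}\delta f)(k).
\]
At the starting point $H$ maps polynomials to polynomials and multiplies the
leading coefficient by the degree. Taking $f=n$ and $f=n^2$ gives the first
two of
\[
\frac{\partial m}{\partial r_k}=\pi_k,\qquad
\frac{\partial V}{\partial r_k}=\pi_k(k+\text{const}),\qquad
\frac{\partial\chi}{\partial r_k}=\pi_k[1+\gamma(k)].
\]
The third follows on applying $R\,\partial_R$ to
$\partial m/\partial\beta_{k+1}=R\pi_k$, which holds for every $R$.

For $\nu>0$ the increments $J/[J+\nu(k+1)]$ of $\gamma$ are strictly
decreasing. So $1$, $k$ and $\gamma(k)$ are linearly independent on
$k=0,1,2$. By the inverse function theorem there is a curve through the
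starting point on which $m$ and $\chi$ are constant and $V$ is strictly
increasing.

Along this curve $I$ is continuous and non-negative. It vanishes at the
starting point, where $\delta r=0$. A continuous function with an interior
minimum is not one-to-one. Hence two points of the curve have the same $m$,
$\chi$ and $I$, but different $V$. By (\ref{key})--(\ref{chi}) and
(\ref{sum}), the values of $m$, $\chi$ and $I$ fix $P_g$ and all four atomic
parameters.

\emph{Thus for every $\nu>0$ and every $R$ there are two sets of emission
probabilities with identical $P_g$, $Q_e$, $Q_g$, $\tilde Q_e$ and
$\tilde Q_g$, but with different $Q_f$.}

The missing information lies in the time dependence of $g_e$. Let $\mu$ be
the spectral measure of $H$ in the vector $\delta n$. By (\ref{key}) and
(\ref{A}),
\begin{equation}
A(t)=\int(1-\lambda)^2e^{-\lambda t}d\mu,\qquad
\int(1-\lambda)\,d\mu=m(Q_f-\nu),\qquad
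\int(1+\lambda)\,d\mu=m(Q_f+2+\nu).
\label{spec}
\end{equation}
A mode with $\lambda=1$ is invisible in $A$, but it also drops out of the
second integral. This is why no spectral condition arises. If $e^tA(t)$ is
integrable, then $\mu$ has no weight below $\lambda=1$, and
\begin{equation}
Q_f=\nu-\frac1m\int_0^\infty e^{t}A(t)\,dt .
\label{fast}
\end{equation}

Slow modes make this integral diverge, so we give a form which always
converges. Put $\zeta=(1-\lambda)/(1+\lambda)\in(-1,1]$. The Laguerre
polynomials ${\cal L}_i$ satisfy
$\int_0^\infty e^{-(1+\lambda)t}{\cal L}_i(2t)\,dt=(-\zeta)^i/(1+\lambda)$.
Hence, for $j\ge1$,
\[
\int_0^\infty e^{-t}{\cal L}_{2j-1}(2t)A(t)\,dt
=-\int(1+\lambda)\zeta^{2j+1}d\mu .
\]
The integral which we want is $\int(1+\lambda)\zeta\,d\mu=m(Q_f-\nu)$. For
any integer $q\ge1$ we have the Chebyshev expansion
\[
\frac{\sin[(2q+1)\arcsin\zeta]}{2q+1}
=\zeta+\sum_{j=1}^qa_j\zeta^{2j+1},\qquad
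a_j=\frac{(-4)^j}{2j+1}\binom{q+j}{2j}.
\]
Its left side is at most $1/(2q+1)$ in modulus. Integrating against
$(1+\lambda)d\mu$ and using (\ref{spec}), we find
\begin{equation}
\boxed{\ Q_f^{(q)}\equiv\nu+\frac1m\sum_{j=1}^qa_j
\int_0^\infty e^{-t}{\cal L}_{2j-1}(2t)A(t)\,dt,\qquad
\big|Q_f-Q_f^{(q)}\big|\le\frac{Q_f+2+\nu}{2q+1}\ }
\label{approx}
\end{equation}
\emph{For Poissonian pumping, $P_g$ and the pair correlation of the excited
atoms therefore determine $Q_f$ at every temperature, pump rate and
coupling.} In particular, a value $Q_f^{(q)}<-(2+\nu)/(2q+1)$ for any one $q$
proves that the field is sub-Poissonian.

\section{Solvable example and discussion}
\label{s6}

In this section we check the formulae on the one-photon trapping state
treated in Ref.~\cite{PKB}. Here $\nu=0$ and $\beta_2=0$, and we write
$\beta_1=\beta=1-\alpha$.

After an emission, the $i$th following atom finds the cavity empty with
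probability $(1-d_1)[1-(\alpha d_1)^i]/(1-\alpha d_1)$. Hence, for any pump,
\[
P_g=\frac{\beta(1-d_1)}{1-\alpha d_1},\qquad
W_2(z)=P_g^2\Big[\frac z{1-z}-\frac{\alpha d_1z}{1-\alpha d_1z}\Big].
\]
This gives $W_2(1/d_1)=-P_g$. Equation (\ref{main}) then returns
$\av{n(n-1)}=0$, as it must.

For binomial pumping put $d=e^{-T}$, so that
$P_g=\beta(1-d)/(1-d+p\beta d)$. Equation (\ref{gap}) gives
\[
\tilde Q_g-Q_g=(1-p)\,P_g\,\frac{1-d-p\beta d}{1-d+p\beta d},
\]
which is the difference of Eqs.~(3.25) and (3.30) of Ref.~\cite{PKB}.

For Poissonian pumping put $X=R\beta$. The difference becomes
$P_g(1-X)/(1+X)$, while $m=X/(1+X)$ and $A(t)=X^3(1+X)^{-2}e^{-(1+X)t}$.
Both (\ref{zero}) and (\ref{fast}) give the correct value $Q_f=-X/(1+X)$.

Two numerical findings of Ref.~\cite{PKB} can now be understood. First,
$Q_g$ and $\tilde Q_g$ were seen to merge as $N_{ex}$ grows. For Poissonian
pumping at $\nu=0$ their difference is $m(1+2Q_f)/N_{ex}$, which is
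$O(1/N_{ex})$ whenever a trapping state bounds the photon number. Second, no
simple relation to $Q_f$ was seen at finite temperature. Section~\ref{s5}
shows that none exists which is independent of the coupling and uses only
the asymptotic data. Equations (\ref{Qfgen}) and (\ref{approx}) show that
the approach to those limits supplies what is missing.

Our results concern exact expectation values, and they assume that the pump
statistics, the damping time, $\nu$ and the efficiencies are known. The
continuation in (\ref{main}) amplifies statistical errors, as do the
coefficients $a_j$ for large $q$. We have not estimated the amount of data
which these formulae require. Equations (\ref{gap}), (\ref{zero}) and
(\ref{bound}) involve no such amplification.

\appendix*
\section{}

This Appendix proves the analytic facts used above.

\emph{Compactness and relaxation.} The function $z_x=1+x/(1+\nu x)$
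increases from $1$ to $1+1/\nu$ on $x>0$. Choose $x$ with $z_x=w$. By
(\ref{dk}),
\begin{equation}
e^{Lt}w^n=\frac{1+\nu x}{1+\nu xe^{-t}}\,(z_{xe^{-t}})^n .
\label{smooth}
\end{equation}
Thus $\|e^{Lt}\|\le1+\nu x$ on $B_w$. Since $\tau>0$, dominated convergence
gives $\Lambda w^n=\epsilon_nw^n$ with $\epsilon_n\to0$. By positivity,
$\Lambda$ maps the unit ball into the compact set
$\{f:|f(n)|\le\epsilon_nw^n\}$. As $F_0$ is bounded, $S$ is also compact.

It follows too that $Sw^n\le\frac12w^n+C$. Moreover the chain can reach
$n=0$ in one step from every state. Harris' theorem \cite{HM} states that
such a drift inequality, together with a common lower bound for the
transition probabilities on each sublevel set of the weight, implies a unique
steady state and
\begin{equation}
\|S^Nf-\av f\|\le C\varrho^N\|f\|,\qquad\varrho<1 .
\label{harris}
\end{equation}
Our sublevel sets are finite, so the theorem applies. In particular $u$ lies
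in every $B_w$. Since $w$ may be taken close to $1$, so does every power of
$u$.

Let $\hat S$ be another such operator, with steady state $\hat\pi$, and let
$(1-S)u_f=\delta f$ with $\av{u_f}=0$. Then
$(\hat\pi-\pi)f=\hat\pi(\hat S-S)u_f$, so that
$\|\hat\pi-\pi\|\le C\|\hat S-S\|\,\|\hat\pi\|$. Hence $\pi$ depends
continuously on $S$. So does $u_f=(1-S+\Pi)^{-1}\delta f$, where
$\Pi f=\av f$. Finally $\Lambda_\theta$ has a one-sided norm derivative at
$\theta=0$, because $e^{Lt}$ is uniformly bounded and $\E\tau<\infty$. This
justifies the continuity statements of Sections~\ref{s3} and \ref{s5}.

\emph{The fixed-time variance.} We allow any law of $n_1$ with
$\E w^{n_1}<\infty$, and any delay $t_1$ of finite variance. Put
$\kappa_k=\min\{\Pr(K\ge k),\Pr(K\le k)\}^{1/2}$ and fix $\epsilon>0$. For
$k<(1-\epsilon)Rt$ the $\kappa_k$ tend to zero uniformly, by the law of
large numbers. For $k>(1+\epsilon)Rt$ they are exponentially small in $k$,
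by Chernoff's bound for the lower tail of a sum of positive variables. At
most $2\epsilon Rt+1$ terms remain. Hence $\sum_k\kappa_k=o(t)$, and likewise
$\E K=Rt+o(t)$.

Let $v(n)=\E[Z_i^2|n_i=n]$, which lies in every $B_w$. The event $K\ge k$ is
decided by the time atom $k$ enters, so
\[
\E\Big(\sum_{k\le K}Z_k\Big)^2=\sum_k\E\big[v(n_k)1_{K\ge k}\big].
\]
By (\ref{harris}), $\E v(n_k)^2$ is bounded and $\E v(n_k)\to\E Z^2$. By
Cauchy-Schwarz, replacing each $v(n_k)$ by its mean changes the sum by at
most $C\sum_k\kappa_k$. The sum is therefore $Rt\,\E Z^2+o(t)$.

In the same way $\E u(n_{K+1})^2\le C\sum_k\kappa_k=o(t)$. The overshoot
$t_{K+1}-t$ is at most $\tau_K$ if $K\ge1$, and at most $t_1$ if $K=0$. For
every $B$, Wald's identity gives
$\E[\tau_K^21_{K\ge1}]\le B^2+\E K\,\E[\tau^21_{\tau>B}]$, so this is $o(t)$
as well. This proves the statements made after (\ref{stop}).

\emph{The spectral condition.} We first show that each $d_j$ is an
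algebraically simple eigenvalue of $\Lambda$ on $B_w$. For $\nu=0$ the matrix
of $\Lambda$ is lower triangular, with distinct diagonal entries $d_n$. For
$\nu>0$ the condition $w^2<1+1/\nu$ places $B_w$ inside the $\ell^2$ space of
the thermal distribution. There $\Lambda$ is self-adjoint and the $M_k$ form
a complete orthogonal system \cite{KM}.

Let $\ell_j$ be the corresponding left eigenvector, with
$\ell_j(M_k)=\delta_{jk}$. To first order in $\varepsilon$, the operator
\begin{equation}
S(\varepsilon)=\Lambda+\varepsilon(F_0-1)\Lambda
\label{pencil}
\end{equation}
has the eigenvalue $d_j(1+\varepsilon\sigma_j)$. Here $\sigma_j=\ell_j(h_j)$
is a linear functional of the $\beta_n$.

For the law (\ref{JC}) we have $|\beta_n|\le e^{2|\phi|\sqrt n}$ at complex
$\phi$, so $\sigma_j$ is entire in $\phi$. The polynomial $(n+1)\nabla M_j$
has the same leading term as $jM_j$. Hence
\begin{equation}
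\sigma_j(\phi)=j\phi^2+O(\phi^4),
\label{sigma}
\end{equation}
and the zeros of $\sigma_j$ are isolated.

We use the analytic Fredholm theorem \cite{Kato}: for an entire family of
compact operators, a given nonzero number is an eigenvalue either for all
values of the parameter or only on a set with no finite accumulation point.

For (a) we have $\tau\ge T>0$. By (\ref{smooth}), $\Lambda$ maps $B_w$
boundedly into some $B_{w'}$ with $w'<w$, and hence compactly into $B_{w''}$
for $w'<w''<w$. The map $F_0:B_{w''}\to B_w$ is entire in $\phi$. Thus $S$ is
an entire compact family, equal to $\Lambda$ at $\phi=0$. For small
$\phi\ne0$ its only eigenvalue near $d_j$ is
$d_j[1+j\phi^2+O(\phi^4)]\ne d_j$. So $d_j$ is an eigenvalue only for
isolated $\phi$, and the union over $j$ is countable. A constant factor $p$
in $\beta_n$ does not affect the argument.

For (b), let the $\beta_n$ be arbitrary with $\sigma_j\ne0$. By the same
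theorem, $d_j$ is an eigenvalue of (\ref{pencil}) for only finitely many
$\varepsilon$ in any bounded set. Take any renewal source, and excite each of
its atoms independently with probability $p$. This replaces $\Lambda$ by
$\Lambda_p=p\Lambda[1-(1-p)\Lambda]^{-1}$ and $d_j$ by $pd_j/\varepsilon$,
where $\varepsilon=1-(1-p)d_j$. On putting $f=[1-(1-p)\Lambda]h$, the
equation $F_0\Lambda_pf=(pd_j/\varepsilon)f$ becomes
$S(\varepsilon)h=d_jh$. Only finitely many $p\in(0,1]$ therefore violate the
$j$th condition.

A thinned Poisson source is again Poissonian, so for Poissonian pumping only
isolated $R$ violate it. For the click-time version take
$\Lambda=(1-L)^{-1}$, for which $d_j=1/(1+j)$. The equation
$H\Lambda f=j\Lambda f$ is then $S(\varepsilon)f=d_jf$ with
$\varepsilon=R/(1+j)$, and the conclusion is the same. By (\ref{sigma}), all
the $\sigma_j$ are nonzero except at countably many $\phi$. This proves (b).

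\end{document}
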